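\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Convergence for a degenerate parabolic HJB equation]{A short proof of convergence for a parabolic Hamilton-Jacobi-Bellman equation with boundary degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castorina, Cesaroni and Rossi proved that, when a parabolic Hamilton-Jacobi-Bellman equation degenerates suitably at the boundary of a bounded domain, its solutions converge uniformly to an ergodic profile, up to a linear function of time. We give a shorter proof. One comparison with a bounded barrier carries the interior Harnack inequality up to the boundary, so the evolution is a strict contraction modulo constants. The ergodic profile is its fixed point. This yields at once the existence, uniqueness and boundedness of the profile, the convergence, and an exponential rate.
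\end{abstract}

\maketitle

\section{Introduction}

This note deals with the large time behavior of the solutions of
\begin{equation}\label{eq}
u_t+\sup_{\alpha\in A}\big(-b(x,\alpha)\cdot Du-\tr(a(x,\alpha)D^2u)-l(x,\alpha)\big)=0,\qquad x\in\Om,\ t>0,
\end{equation}
in a bounded $C^2$ domain $\Om\subset\R^N$, with a bounded continuous initial datum $u_0$. The diffusion is nondegenerate inside $\Om$. Its normal component vanishes on $\partial\Om$, and near $\partial\Om$ every control pushes the state inward (see \eqref{inv}). Boundary data are then replaced by the requirement
\begin{equation}\label{BC}
\exists\,\lambda>0:\qquad u(x,t)\,d(x)^\lambda\to0\quad\text{as }x\to\partial\Om,\ \text{locally uniformly in }t\ge0,
\end{equation}
where $d$ is the distance from $\partial\Om$.

The main result of Castorina, Cesaroni and Rossi \cite[Corollary 6.2]{ccr} is that, for a constant $K$ determined by $u_0$,
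\[
u(x,t)+ct-\chi(x)+K\to0\qquad\text{uniformly in $\Om$ as }t\to+\infty .
\]
Here, writing \eqref{eq} as $u_t+H[u]=0$, the pair $(c,\chi)$ is the unique solution of the ergodic problem
\begin{equation}\label{cell}
H[\chi]=c\ \text{ in }\Om,\qquad \chi\in C^2(\Om)\cap L^\infty(\Om),\qquad \sup\chi=0 .
\end{equation}
Their proof, the only one we know, has three stages. The pair $(c,\chi)$ is taken from Bardi, Cesaroni and Rossi \cite{bcr}, who obtain it from a vanishing discount limit and Liouville theorems. Next, $\chi$ is shown to be bounded. Finally, the difference of two solutions is studied through limits of its time translates. This last stage uses time-uniform $C^{2+\theta}$ estimates, the strong maximum principle and two further barrier arguments.

We replace all three stages with one inequality. For any two solutions with bounded difference,
\[
\osc\,(u_1-u_2)(\cdot,t+3)\le(1-\kappa)\,\osc\,(u_1-u_2)(\cdot,t),
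\]
where $\osc=\sup_\Om-\inf_\Om$ and $\kappa>0$ depends only on $\Om,a,b$. Banach's fixed point theorem then solves \eqref{cell} directly among bounded functions, and convergence follows with an exponential rate, which is not obtained in \cite{ccr}. The complete statement is Corollary \ref{main}.

The step that handles the degeneracy is Proposition \ref{half}: if a difference of solutions is nonnegative, and is at least $m$ on a fixed compact set for one unit of time, then it is at least $m/2$ in all of $\Om$ at the end of that time. No result of \cite{ccr} or \cite{bcr} is assumed. From the interior, uniformly parabolic theory we quote the existence results already used in \cite{ccr} and the Krylov--Safonov Harnack inequality, on which those results themselves rest.

Several ideas are borrowed. The barriers $d^{-\lambda}$ and $d^\rho$ come from \cite{bcr,ccr}, and the construction of solutions in Theorem \ref{exist} follows \cite{ccr}. That paper also uses $d^\rho$ plus a linear function of time, with an additive error $\delta^\rho$ that is removed by shrinking the width $\delta$ of a boundary strip. We multiply the barrier by $m$ instead, so one fixed strip suffices and the estimate is homogeneous. Deducing decay of oscillation from a Harnack inequality goes back to Moser \cite{moser}, and Cao \cite{cao} used it for the convergence of a flow on a compact manifold. Contraction modulo constants is Doeblin's classical argument for Markov chains; see \cite{fst} for controlled chains.

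The closest recent work is by Zhao and Zhao \cite{zz}. For sublinear Markov semigroups they add two Harnack inequalities, as we do in Theorem \ref{contr}, and obtain a contraction in a seminorm weighted by a Lyapunov function, following \cite{hm}. Anugu and Pang \cite{ap} use such a seminorm for ergodic control in $\R^N$ with uncontrolled diffusion. Proposition \ref{half} makes weights unnecessary here. For the large time behavior in other settings, see \cite{bs} (periodic problems) and \cite{dl} (Neumann conditions).

Section \ref{hyp} contains the hypotheses and the quoted results, and Section \ref{barr} the barriers. The Cauchy problem is solved in Section \ref{cauchy}. The boundary estimate is proved in Section \ref{bdry}, and the contraction and the main result in Section \ref{conv}.

\section{Assumptions and notation}\label{hyp}

Let $\Om\subset\R^N$ be bounded, open and connected, with $C^2$ boundary, and let $\Om_\delta:=\{x\in\Om: d(x)<\delta\}$. For small $\delta$ we have $d\in C^2(\overline{\Om_\delta})$, and $Dd(x)=Dd(\bar x)$ if $\bar x$ is the point of $\partial\Om$ nearest to $x\in\Om_\delta$ \cite[Section 14.6]{gt}. We write $C_b(\Om):=C(\Om)\cap L^\infty(\Om)$ and
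\[
L_\alpha v:=b(x,\alpha)\cdot Dv+\tr(a(x,\alpha)D^2v),\qquad H[v]:=\sup_{\alpha\in A}\big(-L_\alpha v-l(x,\alpha)\big).
\]

The hypotheses are those of \cite{ccr}. The set $A$ is a complete metric space, and $b$, $l$, $a=\sigma\sigma^T$ are bounded and continuous on $\overline\Om\times A$. For some $B>0$, $\eta\in(0,1]$ and $\beta\in(1/2,1]$, and for all $x,y,\alpha$,
\begin{equation}\label{reg}
|b(x,\alpha)-b(y,\alpha)|,\ |l(x,\alpha)-l(y,\alpha)|\le B|x-y|^\eta,\qquad |\sigma(x,\alpha)-\sigma(y,\alpha)|\le B|x-y|^\beta .
\end{equation}
The operator is elliptic inside $\Om$:
\begin{equation}\label{ell}
\text{for each compact $E\subset\Om$ there is $\nu>0$ such that $a\ge\nu I$ on $E\times A$.}
\end{equation}
Finally, there are $\delta_0,k>0$ and $\gamma<2\beta-1$ such that, for all $\alpha\in A$,
\begin{equation}\label{inv}
\sigma^T(\cdot,\alpha)Dd=0\ \text{ on }\partial\Om,\qquad L_\alpha d\ge k\,d^\gamma\ \text{ in }\Om_{\delta_0}.
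\end{equation}

\begin{remark}
In \cite{ccr} ellipticity is written as $a(x,\alpha)>0$ in $\Om\times A$, which is equivalent to \eqref{ell} when $A$ is compact. For general $A$ it has to be read as \eqref{ell}: the interior estimates quoted there require this, and otherwise the result is false. Indeed, take $\Om=(-1,1)$, $A=\{1,2,\dots\}$, $a=(1-x^2)^2/\alpha$, $l=1/\alpha$, and a smooth $b=b(x)$ vanishing on $[-\frac12,\frac12]$ with $b(\pm1)=\mp1$. Then $a>0$ in $\Om\times A$, and \eqref{reg}, \eqref{inv} hold. Yet every $\varphi\in C^2_c(-\frac12,\frac12)$ with $|\varphi''|\le1$ solves $H[\varphi]=0$, so there is no common limit profile.
\end{remark}

By a \emph{solution} we mean a function in $C^{2,1}(\Om\times(0,\infty))\cap C(\Om\times[0,\infty))$ satisfying \eqref{eq} and \eqref{BC}. Adding a constant or translating forward in time preserves this class. By the definition of $H$, a difference $w$ of two solutions satisfies
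\begin{equation}\label{diff}
\inf_{\alpha\in A}L_\alpha w\le w_t\le\sup_{\alpha\in A}L_\alpha w .
\end{equation}

Besides the weak maximum principle, we use two classical results. Both concern only domains $D\Subset\Om$, where \eqref{eq} is uniformly parabolic.

\medskip\noindent\textbf{(A) Solvability and interior estimates} (\cite[Theorem 14.18]{lieb} and \cite[Theorem 1.1]{tw}, as used in \cite{ccr}). \emph{If $D\Subset\Om$ is smooth and $g\in C^\infty(\overline D)$, then there is $v\in C^{2,1}(D\times(0,\infty))\cap C(\overline D\times[0,\infty))$ with $v_t+H[v]=0$ and $v=g$ on the parabolic boundary. If $Q'\Subset Q\Subset\Om\times(0,\infty)$ are cylinders, then any uniformly bounded family of $C^{2,1}$ functions solving $v_t+H[v]=0$ in $Q$ is bounded in $C^{2+\theta,1+\theta/2}(Q')$ for some $\theta>0$.}

\medskip\noindent\textbf{(B) Harnack inequality} (\cite{ks}, applied along a finite chain of cylinders; see also \cite[Chapter VII]{lieb}). \emph{Let $D$ be a bounded domain, $E\subset D$ compact and $\nu\in(0,1)$. There is $h=h(D,E,\nu)\in(0,1]$ with the following property. If $0\le w\in C^{2,1}(D\times(0,4))$ solves $w_t=\tilde b\cdot Dw+\tr(\tilde aD^2w)$, with measurable coefficients such that $\nu I\le\tilde a\le\nu^{-1}I$ and $|\tilde b|\le\nu^{-1}$, then}
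\begin{equation}\label{harnack}
\min_{E\times[2,3]}w\ \ge\ h\,\max_{E}w(\cdot,1).
\end{equation}

For each compact $E\subset\Om$, inequality \eqref{harnack} holds for all nonnegative differences $w$ of solutions, with $h$ depending only on $E,\Om,a,b$. This is the usual linearization. Choose a domain $D$ with $E\subset D\Subset\Om$. The pairs $(\tilde a,\tilde b)$ allowed in (B) form a compact convex set which, for small $\nu$, contains all values of $(a,b)$ on $D\times A$. By \eqref{diff}, at each point of $D\times(0,4)$ some pair in this set satisfies the linear equation, and the one of least norm is a Borel function of $(x,t)$.

\section{Barriers at the boundary}\label{barr}

Set $\rho:=(1-\gamma)/2>0$. One computation gives both barriers.

\begin{lemma}\label{barrier}
Let $\lambda>0$. If $\delta$ is small enough, then for all $\alpha\in A$
\[
L_\alpha(d^{-\lambda})\le0\qquad\text{and}\qquad L_\alpha(d^\rho)\ge1\qquad\text{in }\Om_\delta .
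\]
\end{lemma}

\begin{proof}
Comparing $x$ with its nearest boundary point, \eqref{reg} and \eqref{inv} give $|\sigma^TDd|\le Bd^\beta$ near $\partial\Om$. Since $\gamma<2\beta-1$, for each fixed $p\ne0$ and for small $d$ we get
\[
\frac1pL_\alpha(d^p)=d^{p-1}\Big(L_\alpha d+\frac{p-1}{d}|\sigma^TDd|^2\Big)
\ge d^{p-1}\big(kd^\gamma-|p-1|B^2d^{2\beta-1}\big)\ge\frac k2\,d^{p+\gamma-1}.
\]
Take $p=-\lambda$, and then $p=\rho$, for which $p+\gamma-1=-\rho<0$.
\end{proof}

\section{The Cauchy problem}\label{cauchy}

We begin with a minimum principle that needs no boundary data.

\begin{lemma}\label{min}
Let $z\in C(\Om\times[0,T])$ satisfy $z(\cdot,0)\ge0$ and $z\ge-Cd^{-\lambda}$ for some $C,\lambda>0$. Suppose that, on the set $\{z<0\}$, the function $z$ is $C^{2,1}$ and $z_t\ge\inf_\alpha L_\alpha z$. Then $z\ge0$.
\end{lemma}

\begin{proof}
Take a nonnegative $V\in C^2(\Om)$ equal to $d^{-\lambda-1}$ near $\partial\Om$. By Lemma \ref{barrier}, there is $\mu>0$ such that $L_\alpha V\le\mu-1$ in $\Om$ for all $\alpha$. For $\eps>0$, the function $z+\eps(V+\mu t)$ tends to $+\infty$ at $\partial\Om$, uniformly in $t$. If it were negative somewhere, it would attain its minimum at a point where $z<0$, hence $t>0$. At that point
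\[
z_t\le-\eps\mu,\qquad L_\alpha z\ge-\eps L_\alpha V\ge-\eps\mu+\eps\quad\text{for all }\alpha,
\]
which contradicts the hypothesis. So $z+\eps(V+\mu t)\ge0$, and we let $\eps\to0$.
\end{proof}

Let $w$ be a difference of solutions with $w(\cdot,0)$ bounded. By \eqref{BC} and \eqref{diff}, the lemma applies to $\pm w$ plus constants, starting from any time. Hence
\begin{equation}\label{mono}
\underline m(t):=\inf_\Om w(\cdot,t)\ \text{ is nondecreasing},\qquad \overline m(t):=\sup_\Om w(\cdot,t)\ \text{ is nonincreasing}.
\end{equation}

\begin{theorem}\label{exist}
For each $u_0\in C_b(\Om)$ there is exactly one solution $u$ with $u(\cdot,0)=u_0$. It is bounded on $\Om\times[0,T]$ for every $T$.
\end{theorem}

\begin{proof}
Uniqueness follows from \eqref{mono}. Exhaust $\Om$ by increasing smooth domains $D_n\Subset\Om$. Let $v_n$ be given by (A) for smooth data $g_n$ with $|g_n-u_0|\le1/n$ on $\overline{D_n}$.

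Given $y\in\Om$ and $\eps>0$, choose $M$ such that $|u_0(x)-u_0(y)|\le\eps+M|x-y|^2$ in $\Om$. As the coefficients are bounded, for $M'$ large the functions $\pm(M|x-y|^2+M't)$ are respectively a supersolution and a subsolution of \eqref{eq}. The weak maximum principle in $D_n$ gives
\[
|v_n(x,t)-u_0(y)|\le 1/n+\eps+M|x-y|^2+M't .
\]
By (A), a subsequence converges in $C^{2,1}_{\rm loc}(\Om\times(0,\infty))$ to a function $u$ satisfying \eqref{eq} and the same bounds without $1/n$. These bounds show that $u$ is bounded for bounded times, so \eqref{BC} holds. They also show that $u(x,t)\to u_0(y)$ as $(x,t)\to(y,0)$, for every $y\in\Om$.
\end{proof}

\section{Behavior near the boundary}\label{bdry}

From now on, fix $\delta>0$ so small that $L_\alpha(d^\rho)\ge1$ in $\Om_\delta$ for all $\alpha$, that $\delta^\rho\le\frac12$, and that the compact set $E:=\Om\setminus\Om_\delta$ is nonempty.

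\begin{proposition}\label{half}
If $w\ge0$ is a difference of two solutions, then for all $s\ge0$
\[
\inf_\Om w(\cdot,s+1)\ \ge\ \frac12\min_{E\times[s,s+1]}w .
\]
\end{proposition}

\begin{proof}
We may assume $s=0$. Let $m\ge0$ be the minimum on the right, and set
\[
z:=w-m\Big(\min\{d,\delta\}^\rho+t-\frac12\Big)\qquad\text{in }\Om\times[0,1].
\]
The expression in parentheses is at most $0$ when $t=0$, and at most $1$ everywhere. Thus $z$ is bounded below, and $z\ge0$ both at $t=0$ and on $E\times[0,1]$. In the remaining set $\Om_\delta\times(0,1]$,
\[
z_t-L_\alpha z=w_t-L_\alpha w+m\big(L_\alpha(d^\rho)-1\big)\ge w_t-L_\alpha w\qquad\text{for all }\alpha,
\]
so $z_t\ge\inf_\alpha L_\alpha z$ by \eqref{diff}. Lemma \ref{min} gives $z\ge0$, and at $t=1$ this yields $w\ge m/2$.
\end{proof}

\section{Convergence result}\label{conv}

Let $h$ be the constant in \eqref{harnack} for the set $E$ just fixed, and let $\kappa:=h/2$. The next statement contains \cite[Theorem 6.1]{ccr}, without the hypothesis of time-uniform H\"older bounds made there.

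\begin{theorem}\label{contr}
Let $w$ be a difference of two solutions, with $w(\cdot,0)$ bounded. Then
\begin{equation}\label{osc}
\osc w(\cdot,t+3)\le(1-\kappa)\osc w(\cdot,t)\qquad\text{for all }t\ge0 .
\end{equation}
Moreover, there is $\ell\in[\inf w(\cdot,0),\sup w(\cdot,0)]$ such that
\[
\|w(\cdot,t)-\ell\|_\infty\le(1-\kappa)^{\lfloor t/3\rfloor}\osc w(\cdot,0)\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{proof}
It suffices to prove \eqref{osc} for $t=0$. By \eqref{mono}, both $w-\underline m(0)$ and $\overline m(0)-w$ are nonnegative differences of solutions. Fix $x_0\in E$. Applying \eqref{harnack} and then Proposition \ref{half} with $s=2$ to each of them, we find
\[
\underline m(3)-\underline m(0)\ge\kappa\big(w(x_0,1)-\underline m(0)\big),\qquad
\overline m(0)-\overline m(3)\ge\kappa\big(\overline m(0)-w(x_0,1)\big).
\]
The sum of these two inequalities is \eqref{osc}. The intervals $[\underline m(t),\overline m(t)]$ are nested by \eqref{mono}, and their lengths are at most $(1-\kappa)^{\lfloor t/3\rfloor}\osc w(\cdot,0)$. Take for $\ell$ their common point.
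\end{proof}

\begin{corollary}\label{main}
Assume \eqref{reg}--\eqref{inv}. Then \eqref{cell} has exactly one solution $(c,\chi)$. For every $u_0\in C_b(\Om)$ there is a constant $K$, with $|K|\le\|u_0\|_\infty+\|\chi\|_\infty$, such that the unique solution $u$ of \eqref{eq}, \eqref{BC} with initial datum $u_0$ satisfies
\[
\sup_{x\in\Om}|u(x,t)+ct-\chi(x)+K|\le(1-\kappa)^{\lfloor t/3\rfloor}\osc(u_0-\chi)\qquad\text{for all }t\ge0 .
\]
\end{corollary}

\begin{proof}
By Theorem \ref{exist}, the maps $S_t:u_0\mapsto u(\cdot,t)$ form a semigroup on $C_b(\Om)$ that commutes with the addition of constants. They therefore act on the quotient $C_b(\Om)/\R$, which is a Banach space with norm $\osc$. By \eqref{osc}, $S_3$ is a strict contraction of this space, so it has a unique fixed point. Let $\chi$ be its representative with $\sup\chi=0$.

Since $S_t$ commutes with $S_3$, the class of $S_t\chi$ is also fixed by $S_3$. Hence $S_t\chi=\chi+g(t)$ for some function $g$. As $\chi(x)+g(t)$ is a solution, we have $\chi\in C^2(\Om)$ and $H[\chi](x)=-g'(t)$ for all $x\in\Om$ and $t>0$. Both sides are then equal to a constant $c$, and $(c,\chi)$ solves \eqref{cell}.

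If $(\tilde c,\tilde\chi)$ also solves \eqref{cell}, then $S_t\tilde\chi=\tilde\chi-\tilde ct$. So the class of $\tilde\chi$ is the fixed point, whence $\tilde\chi=\chi$ and $\tilde c=c$.

Finally, apply Theorem \ref{contr} to $w=u-(\chi-ct)$ and put $K:=-\ell$.
\end{proof}

The following remarks complete the comparison with \cite{ccr}. They are not used above.

\begin{remark}
The constant $K$ depends on $u_0$, as stated in the introduction of \cite{ccr}, and it is bounded in terms of $\|u_0\|_\infty$. The dependence on $\|u_0\|_\infty$ alone in \cite[Corollary 6.2]{ccr} must be understood in this sense, since $u_0\equiv1$ and $u_0\equiv-1$ give constants that differ by $2$.
\end{remark}

\begin{remark}
Allowing the growth \eqref{BC} in the ergodic problem, as in \cite{bcr}, produces no other solutions. Let $\tilde\chi\in C^2(\Om)$ satisfy $H[\tilde\chi]=\tilde c$ and $|\tilde\chi|\le Cd^{-\lambda}$. Take $M>|\tilde c|+\|l\|_\infty$, and a strip $\Om_{\delta'}$ given by Lemma \ref{barrier} for $\lambda+1$. The functions $\pm\tilde\chi+Md^\rho-\eps d^{-\lambda-1}$ tend to $-\infty$ at $\partial\Om$. At a maximum point inside the strip we would have $\pm L_\alpha\tilde\chi\le-M$ for all $\alpha$, hence $|H[\tilde\chi]|>|\tilde c|$. So the maximum is on $\{d=\delta'\}$, and letting $\eps\to0$ shows that $\tilde\chi$ is bounded.
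\end{remark}

\begin{remark}
Proposition \ref{half} also gives \cite[Theorem 6.1]{ccr} in a few lines without (B). Under the hypotheses made there, a subsequence of $w(\cdot,\cdot+n)$ converges in $C^{2,1}_{\rm loc}(\Om\times\R)$ to a function $\tilde w$ satisfying \eqref{diff} and $\underline m(\infty)\le\tilde w\le\overline m(\infty)$. Proposition \ref{half}, applied to $w(\cdot,\cdot+n)-\underline m(n)$, gives
\[
\min_{E\times[n,n+1]}w-\underline m(n)\le2\big(\underline m(n+1)-\underline m(n)\big)\to0 .
\]
So $\tilde w$ attains the value $\underline m(\infty)$ in $E\times[0,1]$, and the strong maximum principle forces $\tilde w\equiv\underline m(\infty)$ for $t\le0$. By symmetry $\tilde w\equiv\overline m(\infty)$ for $t\le0$, so the two limits agree. What the Harnack inequality adds is the rate, and with it the construction of $(c,\chi)$.
\end{remark}

\end{document}
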